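# Minimizing rays of the Newtonian N-body problem: the collinear case and a sharp criterion for limit shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Luz and Maderna proved that, in dimension $d\ge2$, a free time minimizer on a half-line is completely parabolic. We extend this to $d=1$ and prove their conjecture on collisions in a stronger form: the number of collision times of any action minimizer is bounded in terms of the masses. We then study which limit shapes occur. When $N\le d+1$ the answer, at every energy, is an explicit eigenvalue inequality, and it admits central configurations that are not minimal. In particular, Euler's parabolic homothetic solution is a free time minimizer exactly when it is non-spiraling. Finally, for $d\ge 2$ no minimizer is defined on the whole real line, whatever its energy.

## 1. Introduction

### Definitions

Let $E=\mathbb R^d$ with $d\ge1$, and fix masses $m_1,\dots,m_N>0$, $N\ge2$. On $E^N$ we use the mass inner product $\langle x,y\rangle=\sum m_i\,x_i\cdot y_i$, its norm $\|\cdot\|$ and its gradient. Put $x_{ij}=x_i-x_j$ and
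$$U(x)=\sum_{i<j}\frac{m_im_j}{|x_{ij}|},\qquad \mathcal A(x)=\int\Big(\tfrac12\|\dot x\|^2+U(x)\Big)dt .$$
A *solution* is a collision-free solution of $\ddot x=\nabla U(x)$.

A curve is a *minimizer* if each compact subarc minimizes $\mathcal A$ among absolutely continuous curves with the same endpoints and duration. A *ray* is a minimizer on a half-line $[t_0,\infty)$. A curve is an *$h$-free time minimizer* if each compact subarc minimizes $\mathcal A+h\cdot(\text{duration})$ among curves of any duration with the same endpoints. For $h=0$ these are the *free time minimizers* of [dLM].

For a set $S$ of bodies, let $U_S$ be its internal potential, and put
$$W_S(y)=U_S(y)+\tfrac19\|y\|^2,\qquad y\in E^S .$$
A critical point $c$ of $W_S$ is a *normalized central configuration*. Equivalently, $t^{2/3}c$ solves the equations of the subsystem $S$. It is *minimal* if it is a global minimum of $W_S$. It is *nondegenerate* if the kernel of $\nabla^2W_S(c)$ is the tangent space to its orbit under rotations.

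The *clusters* of $a\in E^N$ are the classes of the relation $a_i=a_j$. A *profile* is a pair $(a,c)\in E^N\times E^N$ such that $c_S=(c_i)_{i\in S}$ is a normalized central configuration for each cluster $S$ of $a$. A curve *has profile* $(a,c)$ if
$$x(t)=at+ct^{2/3}+o(t^{2/3})\qquad(t\to+\infty).$$

### Previous results

**Asymptotics.** Let $d\ge2$. Free time minimizers on a half-line are completely parabolic, that is, $\dot x\to0$ [dLM]. For $h\ge0$, all mutual distances diverge along an $h$-free time minimizer on a half-line [BM]. Such motions have a profile, by Marchal–Saari [MS] and Wang–Yu [WY].

This theory rests on Marchal's theorem that minimizers have no interior collisions, which fails for $d=1$. Da Luz and Maderna conjectured that for $d=1$ a free time minimizer on $[0,\infty)$ has finitely many collision times, and they expected their theorem to remain true. For equal masses, Yu and Zhang [YuZ] bounded the number of collisions of a minimizer.

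**Converse results.** Suppose every $c_S$ is *minimal*. For $d\ge 2$, a ray with profile $(a,c)$ starts from every configuration [MV1, PS, MV2, PT]. Moreover, every solution with such a profile is eventually a ray. This was proved for Lagrange's configuration in [MMS], for parabolic motions by Yang and Zhang [YaZ], and in general by Wu [Wu].

For non-minimal configurations, the results I know are necessary conditions. The limit shape of a free time minimizer must be *minimizing*, meaning that $t^{2/3}c$ is itself a free time minimizer [dLM, Ma]. A second variation argument excludes the "spiraling" configurations [BS, MMS]. Moeckel, Montgomery and Sánchez Morgado [MMS] ask whether Euler's parabolic homothetic solutions are free time minimizers, and show that they are not in the spiraling case.

**Entire minimizers.** For $d\geq 2$ there is no free time minimizer on $\mathbb R$ [dLM, Theorem 2]. For $d\ge3$, Assouline and Mazzucchelli [AM] extend this to a class of subharmonic potentials.

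### New results

**Theorem A.** *There is a number $n$, depending only on the masses and $d$, such that every minimizer, on any interval, has at most $n$ collision times.*

For $d=1$ this proves the conjecture of [dLM] for all masses, with a uniform bound.

For a normalized central configuration $c$ of $S$, let $\kappa(c)$ be the least $k\ge0$ such that
$$\int_{\mathbb R}e^{\tau/3}\Big(\frac k2\|w'\|^2+W_S(c+w)-W_S(c)\Big)d\tau\ge0 \tag{1}$$
for all compactly supported $w\in H^1(\mathbb R,E^S)$. Minimal configurations have $\kappa=0$, and Theorem D shows that $\kappa$ is always finite.

For collision-free $y\in E^S$, let $\mu(y)$ be the largest eigenvalue of the Wintner–Conley matrix $B_y$, defined on $\mathbb R^S$ by
$$(B_y\xi)_i=\sum_{j\in S\setminus\{i\}}m_j\,\frac{\xi_i-\xi_j}{|y_{ij}|^3}.$$
For a single body, $c=0$ and $\kappa=\mu=0$.

**Theorem B.** *Let $d\ge1$. Every ray $x$ has a profile $(a,c)$, and*
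$$\dot x(t)=a+\tfrac23ct^{-1/3}+o(t^{-1/3}),\qquad \kappa(c_S)\le1\ \text{ for every cluster }S.$$
*It is an $h$-free time minimizer for $h=\frac12\|a\|^2$ and for no other $h$. In particular, free time minimizers on a half-line are completely parabolic in every dimension.*

For $h$-free time minimizers with $d\ge2$, the existence of the profile was known, as recalled above. Our proof does not use Marchal's theorem.

**Theorem C.** *Let $d\ge 1$ and let $(a,c)$ be a profile.*

1. *Suppose each cluster satisfies $\kappa(c_S)<1$ or $\mu(c_S)\le\frac14$. Then a ray with profile $(a,c)$ starts from every point of $E^N$.*
2. *Suppose that for each cluster either $\kappa(c_S)<1$, or $\mu(c_S)\le\frac14$ and $c_S$ is nondegenerate. Then every solution with profile $(a,c)$ is a ray on some half-line.*

**Theorem D.** *Let $c$ be a normalized central configuration of $S$, with $|S|\ge2$. Then*
$$\kappa(c)\le36\mu(c)-8 .$$
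*Equality holds if $c$ lies in a hyperplane of $E$, or if $|S|\le d+1$.*

The earlier converse results assume minimality, so they lie in the case $\kappa=0$. The next corollary covers the planar three-body and spatial four-body problems, for all masses and energies.

**Corollary E.** *Let $N\le d+1$. For a profile $(a,c)$ the following are equivalent:*

1. *some ray has this profile;*
2. *a ray with this profile starts from every configuration;*
3. *$\mu(c_S)\le\frac14$ for every cluster $S$.*

**Corollary F.** *Let $N=3$ and $d\ge2$. A solution is a free time minimizer on some half-line $[t_0,\infty)$ if and only if $t^{-2/3}x(t)$ converges to a normalized central configuration $c$ with*
$$\sum_{i<j}\frac{m_i+m_j}{|c_{ij}|^3}\le\frac{17}{8}\,\frac{U(c)}{\|c\|^2}. \tag{2}$$
*The homothetic solution $t^{2/3}c$ is a free time minimizer on $[0,\infty)$ if and only if (2) holds.*

Condition (2) is the non-spiraling condition, boundary case included, so this answers the question of [MMS]. For masses $(1,M,1)$, Euler's configuration with $M$ in the middle satisfies (2) exactly when $M\ge55/4$. Thus minimizing configurations need not be minimal.

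**Theorem G.** *If $d\ge2$, there is no minimizer defined on $\mathbb R$. In particular, there is no entire $h$-free time minimizer for any $h\ge0$.*

Theorem C does not decide every borderline case $\kappa=1$. Corollaries E and F have no exceptions.

**Sources of ideas.** The use of a renormalized action with Hardy's inequality follows [PT] and [Wu]. Lemma 4 is the Łojasiewicz argument of Haraux and Jendoubi [HJ], with a forcing term. Lemma 2 uses Campanato's dyadic argument. Inequality (9) is the classical convexity of $U$ in the squared mutual distances. Here it turns the local obstruction of [BS, MMS] into a global criterion.

We use the existence of fixed-time minimizers and the lower semicontinuity of $\mathcal A$ under uniform convergence [dLM, §2.2]. The letters $C,\delta$ denote positive constants. In §§2–3 they depend only on the masses and $d$.

## 2. A uniform estimate for minimizers

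**Lemma 1.** *Any $p,q\in E^N$ can be joined in any time $T>0$ by a curve of action at most $\frac{\|q-p\|^2}{2T}+CT^{1/3}$.*

*Proof.* Let $\ell:[0,T]\to E^N$ be the affine path from $p$ to $q$. Fix a unit vector $\nu\in E$ and put $f_i=\ell_i\cdot\nu$. Let $Z$ consist of $0$, $T$ and the zeros of those $f_i-f_j$ that do not vanish identically. Then $\#Z\le N^2$.

On each component of $[0,T]\setminus Z$, choose a permutation $(k_i)$ of $1,\dots,N$ such that $k_i<k_j$ implies $f_i\le f_j$ there. Put
$$\psi(t)=\operatorname{dist}(t,Z)^{2/3},\qquad v_i=k_i\psi\,\nu .$$
Then $v\in H^1_0$ and $|\ell_{ij}+v_{ij}|\ge\psi$ for $i\ne j$. Since $\int\langle\dot\ell,\dot v\rangle=0$,
$$\mathcal A(\ell+v)\le\frac{\|q-p\|^2}{2T}+C\int_0^T\big(\dot\psi^2+\psi^{-1}\big)dt\le\frac{\|q-p\|^2}{2T}+CT^{1/3}.\qquad\square$$

**Lemma 2.** *Let $x$ be a minimizer on a closed interval $J$, bounded or not. There is $a\in E^N$ such that, for all $s<t$ in $J$,*
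$$\int_s^t\big(\|\dot x-a\|^2+U(x)\big)\le C(t-s)^{1/3},\qquad \|x(t)-x(s)-a(t-s)\|\le C(t-s)^{2/3}. \tag{3}$$

*Proof.* For a compact interval $I\subset J$, let $a_I$ be the mean of $\dot x$ on $I$. Lemma 1 gives
$$\int_I\big(\tfrac12\|\dot x-a_I\|^2+U(x)\big)\le C|I|^{1/3}.$$
If $I\subset I'$ and $|I'|\le2|I|$, then
$$\|a_I-a_{I'}\|^2\le|I|^{-1}\int_{I'}\|\dot x-a_{I'}\|^2\le C|I|^{-2/3}.$$
Summing a geometric series gives $\|a_I-a_{I'}\|\le C|I|^{-1/3}$ whenever $I\subset I'$.

Take $a=a_J$ if $J$ is compact. Otherwise let $a$ be the limit of $a_{I'}$ along an exhaustion of $J$. Then $\|a_I-a\|\le C|I|^{-1/3}$, which gives the first estimate. The second follows by Cauchy–Schwarz. $\square$

## 3. Logarithmic time and the number of collisions

Let $\mathcal P$ be any partition of the bodies, whose classes we also call clusters. Put
$$W(y)=\sum_{S\in\mathcal P}W_S(y_S),\qquad V=U-\sum_{S\in\mathcal P}U_S.$$
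Let $\ell(t)$ be an affine path with $\ell_i=\ell_j$ whenever $i,j$ are in the same cluster. Write
$$x(t)=\ell(t)+t^{2/3}y(\tau),\qquad \tau=\log t, \tag{4}$$
and denote $d/d\tau$ by a prime. We have $\dot x-\dot\ell=t^{-1/3}(y'+\frac23y)$ and
$$\tfrac12e^{\tau/3}\|y'+\tfrac23y\|^2=e^{\tau/3}\big(\tfrac12\|y'\|^2+\tfrac19\|y\|^2\big)+\big(\tfrac13e^{\tau/3}\|y\|^2\big)' .$$
Hence, on a fixed compact subinterval of $t>0$,
$$\mathcal A(x)=\int e^{\tau/3}\Big(\tfrac12\|y'\|^2+W(y)\Big)d\tau+\int V(x)\,dt+(\text{endpoint terms}). \tag{5}$$
Newton's equation becomes
$$y''+\tfrac13y'=\nabla W(y)+g,\qquad g(\tau)=t^{4/3}\nabla V(x(t)). \tag{6}$$

The next lemma allows arbitrary collisions inside clusters.

**Lemma 3.** *Let $x$ be a minimizer, written as in (4) on an open $\tau$-interval $\Lambda$ of length at least $3$. Suppose that bodies of different clusters do not collide on $\Lambda$, that $\int_\Lambda\|g\|^2\le K$, and that*
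$$\int_I\big(\|y'\|^2+W(y)\big)\le K\quad\text{for every unit interval }I\subset\Lambda. \tag{7}$$
*Then $\int_\Lambda\|y'\|^2\le35K$.*

*Proof.* Let $\zeta\in C_c^\infty(\Lambda)$ and $\eta=e^{-\tau/3}\zeta$. Consider the variation $y_\varepsilon(\tau)=y(\tau+\varepsilon\eta(\tau))$, and put $H=\frac12\|y'\|^2-W(y)$.

In the first integral of (5), change variables to $\tau+\varepsilon\eta(\tau)$. Then $\varepsilon$ appears only in smooth coefficients. The derivative at $\varepsilon=0$ is
$$\int e^{\tau/3}\Big(\eta'H-\tfrac13\eta\big(\tfrac12\|y'\|^2+W(y)\big)\Big)=\int\Big(\zeta'H-\tfrac13\zeta\|y'\|^2\Big).$$
The function $V$ is smooth near the curve, and $(y_\varepsilon-y)/\varepsilon\to\eta y'$ in $L^2$. So the second integral of (5) has derivative $\int\zeta\langle g,y'\rangle$. By minimality,
$$\tfrac13\int\zeta\|y'\|^2=\int\zeta'H+\int\zeta\langle g,y'\rangle .$$

Given $[\alpha,\beta]\subset\Lambda$ of length greater than $2$, choose $0\le\zeta\le1$ supported in it, equal to $1$ on $[\alpha+1,\beta-1]$, with $|\zeta'|\le2$. Since $\langle g,y'\rangle\le\frac16\|y'\|^2+\frac32\|g\|^2$, we get $\frac16\int\zeta\|y'\|^2\le4K+\frac32K$. Adding the two end intervals gives $\int_\alpha^\beta\|y'\|^2\le35K$. $\square$

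### Proof of Theorem A

It suffices to consider compact time intervals.

**Step 1.** *For a minimizer on $[0,T]$, the integers $\lfloor\log t\rfloor$, with $t\in(0,T]$ a collision time, take at most $n_0$ values, where $n_0$ depends only on the masses and $d$.*

Let $p=x(0)$ and take $a$ from Lemma 2. Put
$$b(\tau)=e^{-2\tau/3}p+e^{\tau/3}a,\qquad z(\tau)=t^{-2/3}x(t)-b(\tau).$$
Then $z'=t^{1/3}(\dot x-a)-\frac23z$. By (3), for every unit interval $I\subset(-\infty,\log T]$,
$$\sup_I\|z\|\le C,\qquad \int_I\big(\|z'\|^2+U(b+z)\big)d\tau\le C. \tag{8}$$
Fix a constant $R\ge1$ such that $|z_{ij}|\le R/2$ always.

At time $\tau$, join $i$ and $j$ by an edge if $|b_{ij}(\tau)|\le R$. With $s=t^{1/3}$, the equation $|b_{ij}|=R$ reads $|p_{ij}+s^3a_{ij}|^2=R^2s^4$, which has at most six roots. So removing at most $3N^2$ points splits $(-\infty,\log T)$ into open intervals on which the graph is constant. Let $\Lambda$ be one of these, of length at least $3$, and let $\mathcal P$ be the partition into connected components of the graph.

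Choose an index $k$ in each cluster, and put $\ell_i(t)=p_k+a_kt$ for all $i$ in that cluster. In (4) we then have $y_i=z_i+b_{ik}$, and $|b_{ik}|\le NR$ on $\Lambda$. The function $b_{ik}$ belongs to the finite-dimensional, translation-invariant space of $E$-valued combinations of $e^{-2\tau/3}$ and $e^{\tau/3}$. Equivalence of norms on unit intervals gives $|b_{ik}'|\le C$ on $\Lambda$. Hence (8) implies (7) with $K=C$.

If $i,j$ are in different clusters, then $|b_{ij}|>R$ and $t^{-2/3}|x_{ij}|\ge\frac12|b_{ij}|$ on $\Lambda$. So these bodies do not collide, and $\|g\|^2\le C\sum|b_{ij}|^{-4}$, summed over such pairs.

For such a pair, put $\alpha=|p_{ij}|e^{-2\tau/3}$ and $\beta=|a_{ij}|e^{\tau/3}$. On $\Lambda$ we have $\max(\alpha,\beta)\ge R/2$. Outside an interval of length $\log4$ we also have $|b_{ij}|\ge\frac12\max(\alpha,\beta)$. Therefore
$$\int_\Lambda|b_{ij}|^{-4}\le R^{-4}\log4+16\int_{\{\alpha\ge R/2\}}\alpha^{-4}+16\int_{\{\beta\ge R/2\}}\beta^{-4}\le C.$$
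Lemma 3 now gives $\int_\Lambda\|y'\|^2\le C$.

By (7), every unit interval $I\subset\Lambda$ contains a point where all distances $|y_{ij}|$ within clusters are at least $\delta$. If $I$ also contains a collision, one of these distances vanishes somewhere in $I$. Then $\int_I\|y'\|^2$ is bounded below by a uniform positive constant.

So only boundedly many intervals $[l,l+1]\subset\Lambda$, $l\in\mathbb Z$, contain a collision. There are boundedly many $\Lambda$, and all but boundedly many intervals $[l,l+1]$ with $l\le\log T$ lie in some $\Lambda$ of length at least $3$. This proves Step 1.

**Step 2.** Fix any time $t_*$ in the domain. By time translation and reversal, $\lfloor\log|t-t_*|\rfloor$ takes at most $m=2n_0$ values on collision times $t\ne t_*$.

Suppose $Z_0$ is a set of $2\cdot10^m$ collision times. Repeatedly cut the convex hull into ten equal pieces and keep a piece with the most points. This gives sets $Z_0\supset\dots\supset Z_m$, each with at least two points, whose diameters satisfy $D_{k+1}\le D_k/10$.

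Take $t_*\in Z_m$. Each $Z_k$ contains a point at distance between $D_k/2$ and $D_k$ from $t_*$. Successive distances have ratio at least $5>e$, so their logarithms have $m+1$ distinct integer parts. This is a contradiction. $\square$

## 4. Asymptotics of rays

**Lemma 4.** *Let $F$ be real analytic on an open subset of a Euclidean space. Let $y$ stay in a compact subset of that set for $\tau\ge\tau_0$, and satisfy*
$$y''+\tfrac13y'=\nabla F(y)+g,\qquad g=O(e^{-2\tau/3}).$$
*Then $y'\to0$, and $y$ converges to a critical point $c$ of $F$. If $|F-F(c)|\le C\|\nabla F\|^2$ near $c$, then $y-c=O(e^{-\gamma\tau})$ for some $\gamma>0$.*

*Proof.* Since $(e^{\tau/3}y')'=O(e^{\tau/3})$, both $y'$ and $y''$ are bounded. The bounded function $H=\frac12\|y'\|^2-F(y)$ satisfies $H'=-\frac13\|y'\|^2+\langle g,y'\rangle$. Hence $y'\in L^2$ and $H$ converges. It follows that $y'\to0$ and that $F(y)$ tends to a limit $F_\infty$. Integrating the equation over $[\tau,\tau+1]$ gives $\nabla F(y)\to0$.

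The Łojasiewicz inequality [Ł] says that near each point $c$ one has $|F-F(c)|^\theta\le C\|\nabla F\|$ for some $\theta\in[\frac12,1)$. Covering the compact limit set of $y$, we obtain one such $\theta$ with
$$|F(y)-F_\infty|^\theta\le C\|\nabla F(y)\|\quad\text{for all large }\tau.$$

Put
$$G=H+F_\infty-\varepsilon\langle y',\nabla F(y)\rangle+Me^{-4\tau/3},\qquad D=\|y'\|+\|\nabla F(y)\|+e^{-2\tau/3}.$$
Then
$$G'=-\tfrac13\|y'\|^2-\varepsilon\|\nabla F\|^2+\tfrac\varepsilon3\langle y',\nabla F\rangle-\varepsilon\nabla^2F(y',y')+\langle g,y'-\varepsilon\nabla F\rangle-\tfrac43Me^{-4\tau/3}.$$
Taking $\varepsilon$ small and then $M$ large gives $G'\le-\delta D^2$. Since $G\to0$, we have $G>0$.

For large $\tau$ we have $G^\theta\le CD$, and so $D\le-C(G^{1-\theta})'$. Thus $\int_\tau^\infty\|y'\|\le CG(\tau)^{1-\theta}$, and $y$ converges. Under the last hypothesis we may take $\theta=\frac12$. Then $G'\le-\delta G$, which gives the exponential rate. $\square$

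The last hypothesis holds for $F=W_S$ at a nondegenerate $c$. Indeed, at distance $\rho$ from the rotation orbit of $c$, with $\rho$ small, we have $|W_S-W_S(c)|\le C\rho^2$ and $\|\nabla W_S\|\ge\delta\rho$.

### Proof of Theorem B

We may assume $t_0=0$.

**The profile.** Take $a$ from Lemma 2. Use (4) with $\ell=at$ and the clusters of $a$. By (3), $y$ is bounded and satisfies (7) for $\tau\ge0$. For large $t$, distances between different clusters are at least $\delta t$, so $g=O(e^{-2\tau/3})$.

By Lemma 3, $y'$ is square integrable near $+\infty$. So the oscillation of $y$ on $[\tau,\tau+1]$ tends to zero. Each such interval contains a point with $W(y)\le K$. Hence $y$ eventually stays in a compact subset of $\{W<\infty\}$.

Thus $x$ is eventually collision-free and (6) holds. Lemma 4 gives $y'\to0$ and $y\to c$, where $\nabla W(c)=0$. This yields the expansions of $x$ and $\dot x$.

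**The bound on $\kappa$.** Let $w\in H^1(\mathbb R,E^S)$ have compact support, and extend it by zero to the other bodies. We may assume that $W(c+w)$ is locally integrable. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on the support of $w$, and a compact interval $I$ containing the support of $\chi$.

The translates $y_s=y(s+\cdot)$ tend to $c$ in $C^1(I)$ as $s\to\infty$. Compare $y_s$ with $y_s+\chi(c-y_s)+w$, which equals $c+w$ on the support of $w$. For both curves the term $\int V\,dt$ in (5) is $O(1)$. Dividing the minimality inequality by $e^{s/3}$ and letting $s\to\infty$ gives (1) with $k=1$.

**Free time.** Put $h=\frac12\|a\|^2$. Reparametrize $x|_{[s,s+T]}$ linearly so that it lasts $T+\sigma$. Its action changes by
$$-\frac{\sigma}{T+\sigma}\int_s^{s+T}\tfrac12\|\dot x\|^2+\frac\sigma T\int_s^{s+T}U(x).$$
By (3), this tends to $-h\sigma$ as $T\to\infty$.

Let $\gamma$ join $x(s_0)$ to $x(s)$ in time $s-s_0-\sigma>0$, where $\sigma$ has either sign. Follow $\gamma$ by the reparametrized arc and compare with $x|_{[s_0,s+T]}$. In the limit,
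$$\mathcal A(x|_{[s_0,s]})\le\mathcal A(\gamma)-h\sigma .$$
So $x$ is an $h$-free time minimizer.

If $x$ is also an $h'$-free time minimizer, differentiating at $\sigma=0$ gives $\int_0^T(\frac12\|\dot x\|^2-U)=h'T$ for all $T$. Letting $T\to\infty$ gives $h'=h$. In particular, a free time minimizer has $a=0$, so $\dot x\to0$. $\square$

## 5. Proof of Theorem D

Write $\mathcal R_F(y;w)=F(y+w)-F(y)-\langle\nabla F(y),w\rangle$. The tangent line inequality for the convex function $s\mapsto s^{-1/2}$ gives, for all $q,v\in E$ with $q\neq0$,
$$\frac1{|q+v|}\ge\frac1{|q|}-\frac{q\cdot v}{|q|^3}-\frac{|v|^2}{2|q|^3}. \tag{9}$$
The matrix $B_y$ is symmetric for the mass inner product. Its quadratic form is $\sum_{i<j}m_im_j(\xi_i-\xi_j)^2/|y_{ij}|^3$. Summing (9) over pairs therefore gives
$$\mathcal R_{W_S}(y;w)\ge\Big(\frac19-\frac{\mu(y)}2\Big)\|w\|^2\qquad\text{for all }w\in E^S. \tag{10}$$
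No smallness of $w$ is required.

We also use Hardy's inequality in the following form. Let $w\in H^1$ on $[\tau_0,\infty)$ vanish for large $\tau$, and put $u=e^{\tau/6}w$. Expanding $\|u'-u/6\|^2$ gives
$$\int_{\tau_0}^\infty e^{\tau/3}\|w'\|^2=\int_{\tau_0}^\infty\|u'\|^2+\frac1{36}\int_{\tau_0}^\infty e^{\tau/3}\|w\|^2+\frac16\|u(\tau_0)\|^2. \tag{11}$$

The equation $\nabla W_S(c)=0$ says that, for each $\nu\in E$, the vector $(c_i\cdot\nu)_{i\in S}$ lies in the $\frac29$-eigenspace of $B_c$. Hence $\mu:=\mu(c)\ge\frac29$. Constant vectors lie in the kernel of $B_c$, so $c$ has center of mass $0$.

**Upper bound.** By (10) and (11), for compactly supported $w$,
$$\int e^{\tau/3}\big(W_S(c+w)-W_S(c)\big)\ge-36\Big(\frac\mu2-\frac19\Big)\int e^{\tau/3}\|w'\|^2 .$$
Thus $\kappa(c)\le36\mu-8$.

**Equality in a hyperplane.** Suppose a unit vector $\nu$ is orthogonal to all $c_i$. Let $\xi$ be a $\mu$-eigenvector with $\sum m_i\xi_i^2=1$. For $\varphi\in C_c^\infty(\mathbb R)$, take $w_i=\varepsilon e^{-\tau/6}\varphi(\tau)\xi_i\nu$. Then
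$$W_S(c+w)-W_S(c)=\big(\tfrac19-\tfrac\mu2\big)\|w\|^2+O(\varepsilon^4).$$
Divide (1) by $\varepsilon^2$ and let $\varepsilon\to0$. By (11),
$$\frac{\kappa(c)}2\int\Big(\varphi'^2+\frac{\varphi^2}{36}\Big)\ge\Big(\frac\mu2-\frac19\Big)\int\varphi^2 .$$
Dilating $\varphi$ makes $\int\varphi'^2/\int\varphi^2$ arbitrarily small. Hence $\kappa(c)\ge36\mu-8$.

**The remaining case.** Suppose $c$ spans $E$ and $|S|\le d+1$. The $\frac29$-eigenspace has dimension at least $d\ge|S|-1$, and the remaining eigenvalue is $0$. So $\mu=\frac29$, and the upper bound gives $\kappa(c)=0=36\mu-8$. $\square$

## 6. Proof of Theorem C

We use (4) with $\ell=at$ and the clusters of $a$.

### Part 1: existence

Fix $p\in E^N$ and put $r(t)=at+ct^{2/3}$. Choose $t_1>1$ such that $|r_{ij}(t)|\ge\delta t$ for $t\ge t_1$ whenever $i,j$ lie in different clusters.

For $T>t_1$, let $x_T:[1,T]\to E^N$ be a minimizer from $p$ to $r(T)$. Write $x_T=r+t^{2/3}w$, extend $w$ by zero for $\tau\ge\log T$, and put $u=e^{\tau/6}w$. The value $w(0)$ and all constants below are independent of $T$.

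Compare $x_T$ with a fixed finite-action path from $p$ to $r(t_1)$ on $[1,t_1]$, followed by $r$. We use (5), $V\ge0$, and the inequality $|q|^{-1}-|q+v|^{-1}\le|v|/|q|^2$. They give
$$\sum_SP_S\le C+\int_{t_1}^T\big(V(r)-V(x_T)\big)dt\le C+C\int_0^\infty e^{-\tau/2}\|u\|\,d\tau, \tag{12}$$
where
$$P_S=\int_0^\infty e^{\tau/3}\Big(\tfrac12\|w_S'\|^2+W_S(c_S+w_S)-W_S(c_S)\Big)d\tau .$$

If $\mu(c_S)\le\frac14$, the coefficient in (10) is at least $-\frac1{72}$. Then (11) gives $P_S\ge\frac12\int_0^\infty\|u_S'\|^2$.

If $\kappa(c_S)<1$, extend $w_S$ to $[-1,0]$ by a fixed $H^1$ path starting at $0$ along which $W_S(c_S+w_S)$ is integrable. Such a path exists by Lemma 1. Then (1) and (11) give
$$P_S\ge\frac{1-\kappa(c_S)}2\int_0^\infty\|u_S'\|^2-C.$$

Put $X^2=\int_0^\infty\|u'\|^2$. Since $\|u(\tau)\|\le C+X\sqrt\tau$, (12) yields $\delta X^2\le C+CX$. Hence $X\le C$, and
$$\|x_T(t)-r(t)\|\le C\sqrt{t(1+\log t)}\qquad(1\le t\le T).$$
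The $x_T$ are also bounded in $H^1$ on each compact interval. Along a sequence $T\to\infty$ they converge locally uniformly to a curve $x$ with $x(1)=p$ and profile $(a,c)$.

It remains to see that $x$ is a minimizer. Fix $t$ so large that $x(t)$ is collision-free. Let $\gamma$ be a finite-action path on $[1,t]$ from $p$ to $x(t)$. It is collision-free near time $t$. Adding there a fixed cutoff function times $x_T(t)-x(t)$ gives paths $\gamma_T$ from $p$ to $x_T(t)$ with $\mathcal A(\gamma_T)\to\mathcal A(\gamma)$. By lower semicontinuity,
$$\mathcal A(x|_{[1,t]})\le\liminf\mathcal A(x_T|_{[1,t]})\le\mathcal A(\gamma).$$
So $x$ is a ray. $\square$

### Part 2: eventual minimality

Let $x=at+t^{2/3}y$ be a solution with $y\to c$. Then $g=O(e^{-2\tau/3})$. Apply Lemma 4 to each cluster. It gives $y'\to0$, and exponential convergence of $y_S$ when $c_S$ is nondegenerate.

A finite-action competitor on a compact subinterval of $[e^{\tau_0},\infty)$ has the form $x+t^{2/3}w$, where $w\in H^1(\mathbb R,E^N)$ has compact support in $[\tau_0,\infty)$. Expand (5). The terms linear in $w$ cancel by (6), so the action difference is
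$$\int e^{\tau/3}\Big(\tfrac12\|w'\|^2+\mathcal R_W(y;w)\Big)d\tau+\int\mathcal R_V(x;t^{2/3}w)\,dt .$$
By (9), $\mathcal R_V(x;v)\ge-Ct^{-3}\|v\|^2$ for large $t$ and all $v$. So the difference is at least $\sum_SQ_S$, where
$$Q_S=\int e^{\tau/3}\Big(\tfrac12\|w_S'\|^2+\mathcal R_{W_S}(y_S;w_S)-Ce^{-\tau}\|w_S\|^2\Big)d\tau .$$
We show that $Q_S\ge0$ for all $w$ once $\tau_0$ is large. We drop the index $S$. The symbol $o(1)$ refers to $\tau_0\to\infty$, uniformly in $w$ and in $\tau\ge\tau_0$.

**Case 1: $c$ is nondegenerate and $\mu(c)\le\frac14$.** Since $\mu$ is locally Lipschitz, $\mu(y(\tau))\le\frac14+Ce^{-\gamma\tau}$ for some $\gamma\in(0,1]$. Put $u=e^{\tau/6}w$, so that $\|u(\tau)\|^2\le(\tau-\tau_0)\int\|u'\|^2$. By (10) and (11),
$$Q\ge\int\Big(\tfrac12\|u'\|^2-Ce^{-\gamma\tau}\|u\|^2\Big)\ge\big(\tfrac12-o(1)\big)\int\|u'\|^2\ge0 .$$

**Case 2: $\kappa=\kappa(c)<1$.** Let $\varepsilon=(1-\kappa)/144$. Choose $\rho>0$ such that, on the closed ball of radius $2\rho$ about $c$, $W$ is smooth and $\|\nabla^2W-\nabla^2W(c)\|\le\varepsilon$. Put
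$$\tilde w=w+\min(1,\|w\|/\rho)\,(y-c).$$
This is a compactly supported $H^1$ function, and
$$\|\tilde w-w\|\le o(1)\|w\|,\qquad \|\tilde w'-w'\|\le o(1)\big(\|w\|+\|w'\|\big).$$
By (11),
$$\int e^{\tau/3}\|\tilde w'\|^2\le(1+o(1))\int e^{\tau/3}\|w'\|^2. \tag{13}$$

We claim that, pointwise,
$$\mathcal R_W(y;w)\ge W(c+\tilde w)-W(c)-(\varepsilon+o(1))\|w\|^2 . \tag{14}$$
If $\|w\|\ge\rho$, then $c+\tilde w=y+w$. In that case (14) follows from
$$|W(y)-W(c)|+\|\nabla W(y)\|\,\|w\|\le o(1)\|w\|^2.$$
If $\|w\|\le\rho$, Taylor's formula gives
$$\mathcal R_W(y;w)\ge\tfrac12\nabla^2W(c)(w,w)-\tfrac\varepsilon2\|w\|^2,$$
$$W(c+\tilde w)-W(c)\le\tfrac12\nabla^2W(c)(\tilde w,\tilde w)+\tfrac\varepsilon2\|\tilde w\|^2 .$$
Together with $\|\tilde w-w\|\le o(1)\|w\|$, these give (14).

Now apply (1) to $\tilde w$, and use (14), (13) and (11):
$$Q\ge\Big(\frac{1-\kappa}2-36\varepsilon-o(1)\Big)\int e^{\tau/3}\|w'\|^2\ge0 .\qquad\square$$

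## 7. The corollaries

**Proof of Corollary E.** By Theorem D, $\kappa(c_S)\le1$ is equivalent to $\mu(c_S)\le\frac14$. Theorem B gives $1\Rightarrow3$, Theorem C gives $3\Rightarrow2$, and $2\Rightarrow1$ is trivial. $\square$

**Proof of Corollary F.** The eigenvalues of $B_c$ are $0$, $\frac29$ and a third number $\lambda$. The left side of (2) is the trace of $B_c$. Euler's identity for homogeneous functions gives $U(c)=\frac29\|c\|^2$. So (2) says $\frac29+\lambda\le\frac{17}{36}$, which is equivalent to $\mu(c)\le\frac14$. Necessity now follows from Theorems B and D.

For sufficiency, by Theorems B and C it is enough to check the hypothesis of Theorem C(2). If $\mu(c)<\frac14$, then $\kappa(c)<1$.

If $\mu(c)=\frac14$, the eigenvalue $\frac29$ is simple, so $c$ is collinear. For displacements along its line, the Hessian of $W$ is $\frac29+2B_c$, which is positive definite. In each orthogonal direction $\nu$ it is $\frac29-B_c$. The kernel of this matrix is one-dimensional and corresponds to rotating the line towards $\nu$. So $c$ is nondegenerate.

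Finally, suppose (2) holds, so that $\kappa(c)\le1$. By (5) with $V=0$, the curve $x=t^{2/3}c$ is a minimizer on $(0,\infty)$. By Theorem B it is a free time minimizer on each $[\varepsilon,\infty)$. Given a path from $0$ to $x(t)$, precede it by $x|_{[0,\varepsilon]}$ run backwards, compare with $x|_{[\varepsilon,t]}$, and let $\varepsilon\to0$. This gives free time minimality on $[0,\infty)$. $\square$

At an Euler configuration, the linearization of (6) along the transverse $\lambda$-eigendirection has characteristic equation $s^2+\frac13s=\frac29-\lambda$. Its roots are real exactly when $\lambda\le\frac14$. This identifies (2) with the non-spiraling condition.

Condition (2) is scale invariant. For masses $(1,M,1)$ at positions $(-1,0,1)$ it reads $2M+\frac94\le\frac{17}8(M+\frac14)$, that is, $M\ge\frac{55}4$.

## 8. Proof of Theorem G

Suppose $x:\mathbb R\to E^N$ is a minimizer. Lemma 2 gives a single $a$ such that $x(t)=at+O(1+|t|^{2/3})$ in both time directions.

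If all $a_i$ are equal, then $x-at$ is also a minimizer, because this change alters the action only by endpoint terms. By Theorem B it is a free time minimizer on every half-line, hence on $\mathbb R$. This contradicts [dLM, Theorem 2].

Otherwise, let $S$ be a cluster of $a$. Since $d\ge2$, there is a unit vector $\nu$ parallel to none of the vectors $a_{ij}$ with $i\in S$, $j\notin S$. For these pairs,
$$|a_{ij}t+s\nu|\ge\delta(|t|+|s|)\qquad(s,t\in\mathbb R). \tag{15}$$

For large $R$, let $\psi$ be the continuous function equal to $1$ on $[-R^3,R^3]$, zero outside $[-2R^3,2R^3]$, and affine in between. Put $v_i=R\psi(t)\nu$ for $i\in S$, and $v_i=0$ otherwise. We compare $x+v$ with $x$ on $[-2R^3,2R^3]$.

We have $\int\|\dot v\|^2\le C/R$, and $\int\|\dot x-a\|^2\le CR$ by (3). So the kinetic action changes by
$$\int\Big(\langle\dot x-a,\dot v\rangle+\tfrac12\|\dot v\|^2\Big)=O(1).$$

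In the potential, only pairs $i\in S$, $j\notin S$ are affected.

- For $|t|\ge R$, the old and new distances are both at least $\delta|t|/2$, by (15). The integrand changes by $O(R/t^2)$, and its integral by $O(1)$.
- For $|t|\le R$, the new distance is at least $\delta R/2$, so the new integral is $O(1)$. The old distance is at most $C(1+|t|)$, so the old integral is at least $C^{-1}\log R$.

Therefore $\mathcal A(x+v)-\mathcal A(x)\le C-C^{-1}\log R$. This is negative for large $R$, a contradiction. $\square$
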